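\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Optimal aperture--weight bounds]{Optimal aperture--weight bounds for multilinear square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p_1\le\dots\le p_m<\infty$, $1/p=\sum_i1/p_i$ and $[\vec w]_{A_{\vec P}}\le K$. We prove that the multilinear square function of aperture $\alpha\ge1$ satisfies
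$$
\|S_{\alpha,\psi}(\vec f)\|_{L^p(\nu_{\vec w})}\le C\alpha^{mn-cK^{-\theta}}\Big(K^{1/2}+\frac{K^{p_1'/p}}{\log^{\kappa}(e\alpha)}\Big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)},
$$
where $\theta=1/(mp-1)$ and $\kappa=\sum_i(p_1'/p_i'-1)$. Apart from the values of $c$ and $C$, this is optimal for all $\alpha$ and $K$ simultaneously. It improves a theorem of Bui and Hormozi and settles their question on sharpness. We also find the optimal power of $K$ for $g^*_{\lambda,\psi}$ at the critical index $\lambda=2m$. In the linear case this power is $\frac{\max(p,3)}{2(p-1)}$, which answers a question of Lerner.
\end{abstract}

\maketitle

\section{Introduction}

The quantitative theory of $A_p$ weights began with Buckley's bound for the maximal operator \cite{Bu1}. The corresponding bound for Calder\'on--Zygmund operators is Hyt\"onen's $A_2$ theorem \cite{Hy1}. Sparse domination later carried these results to the multilinear setting \cite{DLP,LMS,CR,LN}.

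A conical square function has a second parameter, its aperture $\alpha$. In the linear case Lerner \cite{Le1} proved
$$
\|S_{\alpha,\psi}\|_{L^p(w)}\lesssim\alpha^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})},
$$
and deduced the same power of $[w]_{A_p}$ for $g^*_{\lambda,\psi}$ when $\lambda>2$. The critical function $g^*_{2,\psi}$ is also bounded on $L^p(w)$, by Muckenhoupt and Wheeden \cite{MW}. Its sharp dependence on $[w]_{A_p}$ is left open in \cite[after Corollary 1.2]{Le1}.

We work with the following multilinear operators. Let $m\ge1$, and let $\psi$ be a measurable kernel such that, for some $\delta>0$,
\begin{equation}\label{size}
|\psi(x,y_1,\dots,y_m)|\le C_\psi\Big(1+\sum_{i=1}^m|x-y_i|\Big)^{-mn-\delta}.
\end{equation}
For $\vec f=(f_1,\dots,f_m)$ put
\begin{align*}
\psi_t(\vec f)(x)&=t^{-mn}\int_{(\Rn)^m}\psi\Big(\frac xt,\frac{y_1}t,\dots,\frac{y_m}t\Big)\prod_{i=1}^mf_i(y_i)\,dy_i,\\
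S_{\alpha,\psi}(\vec f)(x)&=\Big(\iint_{|x-y|<\alpha t}|\psi_t(\vec f)(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\\
g^*_{\lambda,\psi}(\vec f)(x)&=\Big(\iint_{\mathbb R^{n+1}_+}\Big(\frac t{t+|x-y|}\Big)^{n\lambda}|\psi_t(\vec f)(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\end{align*}
Besides \eqref{size}, our only assumption is that
\begin{equation}\label{weak}
S_{1,\psi}:L^1\times\dots\times L^1\to L^{1/m,\infty}\quad\text{is bounded.}
\end{equation}
This holds for the kernels in \cite{Le1}. It also holds under the smoothness and boundedness hypotheses of Bui and Hormozi; see \cite[Section 1]{BH} and \cite{SXY}.

Let $\vec P=(p_1,\dots,p_m)$ with $1<p_i<\infty$, labelled so that $p_1$ is the smallest, and let $1/p=\sum_i1/p_i$. The main theorem of \cite{BH} is
\begin{equation}\label{BH}
\|S_{\alpha,\psi}(\vec f)\|_{L^p(\nu_{\vec w})}\lesssim\alpha^{mn}[\vec w]_{A_{\vec P}}^{\beta}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)},\qquad\beta=\max\Big(\frac12,\frac{p_1'}p\Big).
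\end{equation}
The same paper obtains the power $\beta$ for $g^*_{\lambda,\psi}$ with $\lambda>2m$, and conjectures that these bounds are sharp.

Cao, Hormozi, Iba\~nez-Firnkorn, Rivera-R\'ios, Si and Yabuta \cite{C+} showed that no power of $\alpha$ below $mn$ works for the whole class $A_{\vec P}$. Mixed $A_p$--$A_\infty$ bounds were obtained by Hormozi and Li \cite{HL} and, for linear intrinsic square functions with aperture, by Zorin-Kranich \cite{ZK}. Hormozi, Sawano and Yabuta \cite{HSY} treated Dini kernels, with a logarithmic loss in $\alpha$. In these upper bounds the aperture and the weight enter through separate factors. We determine how they interact. Put
$$
\theta=\frac1{mp-1},\qquad\kappa=\sum_{i=1}^m\Big(\frac{p_1'}{p_i'}-1\Big)\ge0,\qquad q=\min(p,2).
$$

\begin{theorem}\label{T1}
Assume \eqref{size} and \eqref{weak}. There are $c=c(n,\vec P)>0$ and $C=C(n,\vec P,\psi)$ such that, whenever $\alpha\ge1$ and $[\vec w]_{A_{\vec P}}\le K$,
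$$
\|S_{\alpha,\psi}(\vec f)\|_{L^p(\nu_{\vec w})}\le C\alpha^{mn-cK^{-\theta}}\Big(K^{1/2}+\frac{K^{p_1'/p}}{\log^{\kappa}(e\alpha)}\Big)\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.
$$
\end{theorem}

There are two gains over \eqref{BH}. The first is in the power of $\alpha$. For a fixed weight, such a gain is suggested by the openness of the Muckenhoupt classes and the weighted change of angle \cite{MP}; here it costs nothing in the power of $K$. The second gain is the logarithm. It is present exactly when the $p_i$ are not all equal, so it has no linear counterpart.

The next theorem reaches the critical index for $g^*_{\lambda,\psi}$. Let
$$
\beta^*=\max\Big(\frac{1+\theta}2,\ \Big(m+\frac12\Big)\theta,\ \frac{p_1'}p\Big).
$$

\begin{theorem}\label{T2}
Assume \eqref{size} and \eqref{weak}, and let $[\vec w]_{A_{\vec P}}\le K$. If $\kappa\neq\frac12$, then
$$
\|g^*_{2m,\psi}(\vec f)\|_{L^p(\nu_{\vec w})}\le C K^{\beta^*}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.
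$$
If $\kappa=\frac12$, the same holds with an additional factor $\log^{1/q}(eK)$.
\end{theorem}

Both results are optimal. For an operator $T$, let $\|T\|_K$ be the supremum of its norms from $\prod_iL^{p_i}(w_i)$ to $L^p(\nu_{\vec w})$ over all $\vec w$ with $[\vec w]_{A_{\vec P}}\le K$.

\begin{theorem}\label{T3}
There are a smooth kernel $\psi$, satisfying \eqref{size}, \eqref{weak} and the hypotheses of \cite{BH}, and a constant $C=C(n,\vec P)$ such that for all $\alpha,K\ge1$,
$$
\|S_{\alpha,\psi}\|_K\ge\frac1C\,\alpha^{mn-CK^{-\theta}}\Big(K^{1/2}+\frac{K^{p_1'/p}}{\log^{\kappa}(e\alpha)}\Big),\qquad\|g^*_{2m,\psi}\|_K\ge\frac1C\,K^{\beta^*}.
$$
\end{theorem}

In particular, Theorem \ref{T1} is sharp up to a constant factor when $\log\alpha\le K^\theta$. Taking $\alpha=1$ and using $S_{1,\psi}\lesssim g^*_{\lambda,\psi}$, we see that the power $\beta$ is optimal in both theorems of \cite{BH}, as conjectured there. On the other hand, the product $\alpha^{mn}K^\beta$ is not jointly sharp. For instance, if $\vec P=(\frac32,3)$ and $\log\alpha\le K$, then the true order is $\alpha^{2n}K^3/\log(e\alpha)$. For this $\vec P$ we also have $\beta^*=\beta=3$, so the critical index costs nothing.

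For $m=1$ we obtain the answer to Lerner's question:
$$
\|g^*_{2,\psi}\|_{L^p(w)}\lesssim[w]_{A_p}^{\frac{\max(p,3)}{2(p-1)}},\qquad1<p<\infty,
$$
and this bound is sharp. We do not know whether the logarithm in the case $\kappa=\frac12$ of Theorem \ref{T2} can be removed.

Section \ref{S2} collects notation and states a bound for shifted sparse operators. Section \ref{S3} reduces the square functions to these operators. The upper bounds are proved in Section \ref{S4} and the lower bounds in Section \ref{S5}. The constants $c$, $C$ and those implicit in $\lesssim$ never depend on the weights, the functions, $K$ or the aperture.

\section{Preliminaries}\label{S2}

\subsection{Multiple weights}
For a weight $u$ we write $u(E)=\int_Eu$ and $\av{f}^u_Q=u(Q)^{-1}\int_Qfu$, omitting $u$ when $u=1$. We also write $\av{\vec f}_Q=\prod_i\av{|f_i|}_Q$. Given $\vec w=(w_1,\dots,w_m)$, let
\begin{gather*}
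\nu=\nu_{\vec w}=\prod_iw_i^{p/p_i},\qquad\sigma_i=w_i^{1-p_i'},\\
\Sigma(E)=\prod_i\sigma_i(E)^{p/p_i'},\qquad A(Q)=\frac{\nu(Q)\Sigma(Q)}{|Q|^{mp}}.
\end{gather*}
The constant of \cite{LOPTT} is $[\vec w]_{A_{\vec P}}=\sup_QA(Q)$. From now on $A(Q)\le K$ for all cubes $Q$. Note that
\begin{equation}\label{ident}
\sum_i\frac p{p_i'}=\frac1\theta,\qquad\kappa=\frac{p_1'}{\theta p}-m.
\end{equation}
Since $\nu\prod_i\sigma_i^{p/p_i'}=1$, H\"older's inequality gives
\begin{equation}\label{holder}
|E|^{mp}\le\nu(E)\Sigma(E),\qquad 1\le\av{\nu^{1/2}}_Q^2\prod_i\av{\sigma_i}_Q^{p/p_i'}.
\end{equation}
Hence $K\ge1$ and $\av{\nu}_Q\le K\av{\nu^{1/2}}_Q^2$.

H\"older's inequality also gives $\av{\vec f}_Q\le K^{1/p}\nu(Q)^{-1/p}\prod_i\|f_i\|_{L^{p_i}(w_i)}$. Together with \eqref{size}, this shows that $\psi_t(\vec f)$ converges absolutely. By dominated convergence and Fatou's lemma, it is enough to prove the upper bounds for compactly supported $f_i$. Such functions are integrable.

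\subsection{Dyadic lattices and sparse families}
We use dyadic lattices $\D$ in the sense of \cite{LN}; in particular, every bounded set lies in some cube of $\D$. The $k$th ancestor of $Q$ is denoted by $Q^{(k)}$. The three lattice theorem \cite{LN} states that $\{3Q:Q\in\D\}$ is the union of $3^n$ dyadic lattices. In the lattice containing $3Q$ we have
\begin{equation}\label{three}
Q^{(k)}\subset(3Q)^{(k)},
\end{equation}
because $(3Q)^{(k)}$ contains $Q$ and is a union of cubes of $\D$ of side $2^k\ell(Q)$.

The dyadic maximal operator $M_u$ of a weight $u$ is bounded on $L^r(u)$, $r>1$, with norm at most $r'$. We also use the Carleson embedding theorem: if $c_Q\ge0$ and $\sum_{Q\subset T}c_Q\le\Lambda u(T)$ for all $T\in\D$, then
\begin{equation}\label{carl}
\sum_Qc_Q\big(\av{|f|}^u_Q\big)^r\le\Lambda(r')^r\|f\|^r_{L^r(u)}.
\end{equation}

A family $\Ss\subset\D$ is $\eta$-sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\Ss$, with $|E_Q|\ge\eta|Q|$. For $k\ge0$ define the shifted operator
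$$
\Aa_{\Ss,k}(\vec f)=\Big(\sum_{Q\in\Ss}\av{\vec f}_Q^{\,q}\,\chi_{Q^{(k)}}\Big)^{1/q},
$$
and put
$$
\Theta_k=e^{-ckK^{-\theta}}\big(K^{1/2}+K^{p_1'/p}(k+1)^{-\kappa}\big).
$$

\begin{theorem}\label{Tsp}
If $c=c(n,\vec P)>0$ is small enough, then for every $\eta$-sparse family $\Ss$ and every $k\ge0$,
$$
\|\Aa_{\Ss,k}(\vec f)\|_{L^p(\nu)}\lesssim_\eta2^{kmn}\,\Theta_k\prod_i\|f_i\|_{L^{p_i}(w_i)}.
$$
\end{theorem}

\subsection{A summation lemma}
The following elementary lemma is in the spirit of Buckley's summation conditions \cite{Bu2}. Its proof is the usual concavity (Bellman function) argument.

\begin{lemma}\label{Lsum}
Let $u_1,\dots,u_N$ be weights, $N\geq2$, and let $\Psi(Q)=\prod_ju_j(Q)^{a_j}$, where $a_j>0$ and $\sum_ja_j=1$. For $l\ge1$ and $R\in\D$ put
$$
\Delta_l(R)=\sum_{I:\,I^{(l)}=R}\bigg(\sqrt{\frac{u_1(I)}{u_1(R)}}-\sqrt{\frac{u_2(I)}{u_2(R)}}\bigg)^2.
$$
Then $\sum_{R\subset T}\Delta_l(R)\Psi(R)\le l\,\Psi(T)/\min(a_1,a_2)$ for every $T\in\D$.
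\end{lemma}

\begin{proof}
Let $a=\min(a_1,a_2)$. The arithmetic--geometric mean inequality, with weight $2a$ on $\sqrt{x_1x_2}$, gives
$$
\prod_jx_j^{a_j}\le\sum_ja_jx_j-a(\sqrt{x_1}-\sqrt{x_2})^2.
$$
Take $x_j=u_j(I)/u_j(R)$ and sum over $I$. This yields
$$
a\Delta_l(R)\Psi(R)\le\Psi(R)-\sum_{I^{(l)}=R}\Psi(I).
$$
Let $\Psi_h$ be the sum of $\Psi$ over the $h$th generation of $T$. Then $\Psi_h\le\Psi(T)$, and this generation contributes at most $(\Psi_h-\Psi_{h+l})/a$ to the sum in the lemma. Now sum over $h\ge0$.
\end{proof}

For $0<a<1/(mp)$, the function $\Psi(Q)=|Q|A(Q)^a$ has the required form. Its factors are Lebesgue measure, $\nu$ and all the $\sigma_i$.

\section{A sparse estimate that retains the aperture}\label{S3}

For $P\in\D$ let $W_P=P\times[\sqrt n\,\ell(P),2\sqrt n\,\ell(P))$, and define
$$
a_P(\vec f)^2=\iint_{W_P}|\psi_t(\vec f)(y)|^2\frac{dy\,dt}{t^{n+1}},\qquad G_k^{\D}(\vec f)^2=\sum_{P\in\D}a_P(\vec f)^2\chi_{P^{(k)}}.
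$$
Then $G_0^\D\le S_{1,\psi}$. Conversely, fix a lattice $\D_0$, and let $\D_1,\dots,\D_{3^n}$ be the lattices formed by its triples. We claim that
\begin{equation}\label{disc}
S_{\alpha,\psi}(\vec f)^2\le\sum_{\iota=1}^{3^n}G_k^{\D_\iota}(\vec f)^2\qquad\text{if }2^k\ge6\sqrt n\,\alpha.
\end{equation}
Indeed, let $|x-y|<\alpha t$. Let $\ell$ be the side length in these lattices for which $\sqrt n\,\ell\le t<2\sqrt n\,\ell$. Take $J\in\D_0$ with $y\in J$ and $\ell(J)=2^k\ell/3>\alpha t$. Then $x\in3J$, and $3J\in\D_\iota$ for some $\iota$. The cube $P\in\D_\iota$ of side $\ell$ containing $y$ satisfies $(y,t)\in W_P$ and $P^{(k)}=3J$.

The stopping procedure below is of a standard kind; compare \cite{Le2,ZK,LLO}, and \cite{BBR} for quadratic sparse forms. The point is to keep the enlarged cubes $Q^{(j)}$ in the conclusion, instead of replacing them by a power of the aperture.

\begin{prop}\label{Pdom}
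Let $Q_0\in\D$, let $f_i\in L^1$ be supported in $Q_0$, and let $u\ge0$ be locally integrable. There are a $\frac12$-sparse family $\Ss\subset\D$ and functions $B^k_{Q,j}\ge0$ supported in $Q^{(j)}$, for $Q\in\Ss$ and $0\le j\le k$, such that for every $k\ge0$,
\begin{gather}
\sum_{P\subset Q_0}a_P(\vec f)^2\chi_{P^{(k)}}\lesssim\sum_{j=0}^k\sum_{Q\in\Ss}\av{\vec f}_{3Q}^2B^k_{Q,j},\label{dom1}\\
\int B^k_{Q,j}\,u\lesssim2^{(k-j)n}u(Q^{(j)}).\label{dom2}
\end{gather}
\end{prop}

\begin{proof}
Put $Q_0$ in $\Ss$. Given $Q\in\Ss$, add to $\Ss$ its \emph{stopping children}, namely the maximal dyadic cubes $Q'\subset Q$ that satisfy at least one of
$$
\av{\vec f}_{3Q'}>N\av{\vec f}_{3Q},\qquad\sum_{Q'\subset P\subset Q}a_P(\vec f\chi_{3Q})^2>N^2\av{\vec f}_{3Q}^2,\qquad\av u_{Q'}>N\av u_Q.
$$
We use \eqref{weak}, the inequality $G_0^\D\le S_{1,\psi}$, and the weak type $(1,1)$ of the maximal operator. These show that the stopping children cover at most half of $Q$ if $N$ is large. Thus $\Ss$ is $\frac12$-sparse. Let $\mathcal T(Q)$ consist of the dyadic subcubes of $Q$ that lie in no stopping child.

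Let $P\in\mathcal T(Q_r)$, where $Q_0\supsetneq Q_1\supsetneq\dots\supsetneq Q_r$ are the cubes of $\Ss$ containing $P$. Split $(3Q_0)^m\setminus(3Q_r)^m$ into the sets $(3J)^m\setminus(3J^-)^m$, where $Q_r\subsetneq J\subset Q_0$ and $J^-$ is the dyadic child of $J$ containing $P$. By \eqref{size}, for $(y,t)\in W_P$,
\begin{align*}
|\psi_t(\vec f)(y)-\psi_t(\vec f\chi_{3Q_r})(y)|&\lesssim\sum_{Q_r\subsetneq J\subset Q_0}\Big(\frac{\ell(P)}{\ell(J)}\Big)^\delta\av{\vec f}_{3J}\\
&\lesssim\sum_{h=0}^{r-1}\Big(\frac{\ell(P)}{\ell(Q_{h+1})}\Big)^\delta\av{\vec f}_{3Q_h}.
\end{align*}
In the last step we used that $J\in\mathcal T(Q_h)$ when $Q_{h+1}\subsetneq J\subset Q_h$.

For $P\subset Q\in\Ss$ define, with $0/0=0$,
$$
c_{P,Q}=\begin{cases}a_P(\vec f\chi_{3Q})^2/\av{\vec f}_{3Q}^2&\text{if }P\in\mathcal T(Q),\\
(\ell(P)/\ell(Q'))^\delta&\text{if $P$ lies in the stopping child $Q'$ of $Q$.}\end{cases}
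$$
The preceding estimate and the Cauchy--Schwarz inequality give
$$
a_P(\vec f)^2\lesssim\sum_{Q\in\Ss,\,Q\supset P}c_{P,Q}\av{\vec f}_{3Q}^2.
$$
The second stopping condition gives $\sum_Pc_{P,Q}\chi_P\lesssim1$, and so $\sum_Pc_{P,Q}|P|\lesssim|Q|$. Now \eqref{dom1} holds with
$$
B^k_{Q,0}=\sum_{P^{(k)}\subset Q}c_{P,Q}\chi_{P^{(k)}},\qquad B^k_{Q,j}=\sum_{P\subset Q,\ P^{(k)}=Q^{(j)}}c_{P,Q}\chi_{Q^{(j)}}\quad(j\ge1).
$$

For $j\ge1$ the cubes $P$ in the sum have $|P|=2^{-(k-j)n}|Q|$, and \eqref{dom2} follows. Let $j=0$. If $P\in\mathcal T(Q)$ and $P^{(k)}\subset Q$, then $u(P^{(k)})\le N2^{kn}|P|\av u_Q$. So these cubes contribute $O(2^{kn}u(Q))$. Next consider the cubes $P$ lying $d$ generations below a stopping child $Q'$, with $P^{(k)}\subset Q$. For them,
$$
\sum_Pu(P^{(k)})=2^{kn}|Q'|\av u_J\le2^{kn}|Q'|\,2^nN\av u_Q,
$$
where $J=Q'$ if $d\ge k$, and $J=(Q')^{(k-d)}\subset Q$ otherwise. Multiply by $2^{-d\delta}$ and sum over $d$ and $Q'$ to obtain \eqref{dom2}.
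\end{proof}

\section{Proof of the upper bounds}\label{S4}

\subsection{Shifted sparse operators}
Fix $\D$ and $k$, and write $\hQ=Q^{(k)}$. In this subsection we apply the operators to $\vec f\sigma=(f_1\sigma_1,\dots,f_m\sigma_m)$, where $f_i\ge0$ and $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. This is no restriction, since $\|f_i\sigma_i\|_{L^{p_i}(w_i)}=\|f_i\|_{L^{p_i}(\sigma_i)}$. We classify the cubes by means of
\begin{equation}\label{xi}
\tau_i(Q)=\frac{\sigma_i(Q)}{\sigma_i(\hQ)},\qquad\xi(Q)=\xi_k(Q)=\frac{\nu(\hQ)\Sigma(Q)}{K|\hQ|^{mp}}=\frac{A(\hQ)}K\prod_i\tau_i(Q)^{p/p_i'}\le1.
\end{equation}

When $\xi$ is small, the argument of Li, Moen and Sun \cite{LMS}, as adapted in \cite{BH}, is sufficient.

\begin{lemma}\label{Lfar}
If $\Ss$ is $\eta$-sparse and $\xi\le\xi_0$ on $\Ss$, then
$$
\|\Aa_{\Ss,k}(\vec f\sigma)\|_{L^p(\nu)}\lesssim(2^{kmnp}\xi_0)^{1/q}K^\beta.
$$
\end{lemma}

\begin{proof}
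Let $s=p/q$, and let $g\ge0$ with $\|g\|_{L^{s'}(\nu)}=1$; take $g=1$ if $s=1$. Put $d_0=\nu(E_Q)/\nu(Q)$ and $d_i=\sigma_i(E_Q)/\sigma_i(Q)$. On $E_Q$ we have $\av g^\nu_{\hQ}\le M_\nu g$ and $\av{f_i}^{\sigma_i}_Q\le M_{\sigma_i}f_i$. Therefore
$$
\av{\vec f\sigma}_Q^q\int_{\hQ}g\nu\le C_Q^q\,\|\chi_{E_Q}M_\nu g\|_{L^{s'}(\nu)}\prod_i\|\chi_{E_Q}M_{\sigma_i}f_i\|^q_{L^{p_i}(\sigma_i)},
$$
where
$$
C_Q=\Big(\frac{\nu(\hQ)}{\nu(Q)}\Big)^{1/q}A(Q)^{1/p}\,d_0^{-(1/q-1/p)}\prod_id_i^{-1/p_i}.
$$
By \eqref{holder}, $d_0\prod_id_i^{p/p_i'}\ge\eta^{mp}/A(Q)$. Since $\beta=\max(1/q,p_1'/p)$, we have $\frac1q-\frac1p\le\beta-\frac1p$ and $\frac1{p_i}\le\frac p{p_i'}(\beta-\frac1p)$. Also $\nu(\hQ)/\nu(Q)=2^{kmnp}K\xi(Q)/A(Q)$. Hence
$$
C_Q\lesssim(2^{kmnp}K\xi_0)^{1/q}A(Q)^{\beta-1/q}\le(2^{kmnp}\xi_0)^{1/q}K^\beta.
$$
Sum over $Q$, using H\"older's inequality, the disjointness of the $E_Q$ and the maximal theorem.
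\end{proof}

When $\xi(Q)$ is not small, the weights $\sigma_i$ concentrate along the chain of cubes from $\hQ$ to $Q$. The next lemma turns this into both gains of Theorem \ref{T1}. The family in it need not be sparse.

\begin{lemma}\label{Lchain}
Fix $0<\gamma<mp-1$. Let $k\ge1$, and let $\Nn\subset\D$ be a finite family on which $\xi\ge2^{-\gamma kn}$. There are numbers $\omega_i(Q)\in(0,1]$ such that, for all $T\in\D$, $Q\in\Nn$ and $\eps>0$,
\begin{gather}
\sum_{Q\in\Nn,\ Q\subset T}\omega_i(Q)\sigma_i(Q)\le2\sigma_i(T),\label{ca}\\
\xi(Q)^\eps\prod_i\omega_i(Q)^{-1/p_i}\lesssim_\eps K^{(p_1'-1)/p}k^{-\kappa},\label{cb}\\
\xi(Q)\lesssim e^{-ckK^{-\theta}}.\label{cc}
\end{gather}
Moreover,
\begin{equation}\label{lp}
\sum_{Q\in\Nn}\av{\vec f\sigma}_Q^p\,\nu(\hQ)\lesssim2^{kmnp}e^{-ckK^{-\theta}}K^{p_1'}k^{-\kappa p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma<\gamma_1<mp-1$. Call a cube $I$ \emph{uneven} if it has a child $I'$ with $\Sigma(I')\ge2^{-\gamma_1n}\Sigma(I)$. For $Q\in\Nn$ we have $\Sigma(Q)/\Sigma(\hQ)\ge\xi(Q)\ge2^{-\gamma kn}$. Hence at least $(1-\gamma/\gamma_1)k$ of the cubes $Q^{(1)},\dots,Q^{(k)}$ are uneven. Let $\mathcal U$ be the finite family of uneven cubes that arise in this way.

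If $I$ is uneven, then by \eqref{ident} there is an $i$ with $\sigma_i(I')/\sigma_i(I)\ge2^{-\gamma_1\theta n}$. On the other hand $|I'|/|I|=2^{-n}$, and $\gamma_1\theta<1$. Thus $\Delta_1(I)\gtrsim1$ for the pair $(1,\sigma_i)$. Apply Lemma \ref{Lsum} for each $i$, with $\Psi(I)=|I|(A(I)/K)^{1/(2mp)}\le|I|$. We get
$$
\sum_{I\in\mathcal U,\ I\subset T}\Psi(I)\le C_0|T|\qquad(T\in\D).
$$
Working upwards from the smallest cubes, we can therefore choose disjoint sets $E_I\subset I$, $I\in\mathcal U$, with $|E_I|=\Psi(I)/C_0$. Let $E_I=\emptyset$ for $I\notin\mathcal U$, and put $d_i(I)=\sigma_i(E_I)/\sigma_i(I)$. By \eqref{holder},
$$
\prod_id_i(I)^{p/p_i'}\ge\frac{|E_I|^{mp}}{\nu(I)\Sigma(I)}\gtrsim\frac{(A(I)/K)^{1/2}}{A(I)}\ge\frac1K\qquad(I\in\mathcal U).
$$

For $Q\in\Nn$ define
$$
D_i=\sum_{l=1}^kd_i(Q^{(l)}),\qquad D=\max_iD_i,\qquad\omega_i(Q)=\frac{\min(1,D_i)}k.
$$
The numbers $\theta p/p_i'$ have sum $1$, so H\"older's inequality gives
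\begin{equation}\label{Dlow}
D\ge\prod_iD_i^{\theta p/p_i'}\ge\sum_{l=1}^k\prod_id_i(Q^{(l)})^{\theta p/p_i'}\gtrsim kK^{-\theta}.
\end{equation}
Next let $s_l=\sigma_i(Q)+\sum_{h=1}^l\sigma_i(E_{Q^{(h)}})$. Then $s_l\le2\sigma_i(Q^{(l)})$, whence
$$
d_i(Q^{(l)})\le2\,\frac{s_l-s_{l-1}}{s_l}\le2\log\frac{s_l}{s_{l-1}}.
$$
It follows that $D_i\le2\log(2/\tau_i(Q))$. By \eqref{xi}, $\xi(Q)\lesssim e^{-cD}$. Together with \eqref{Dlow}, this proves \eqref{cc}.

For \eqref{cb}, use $\min(1,D_i)\ge D_i/(1+D)$ and $-\frac1{p_i}=(\frac{p_1'}{p_i'}-1)-\frac{p_1'-1}{p_i'}$. By \eqref{Dlow} and \eqref{ident},
\begin{align*}
\prod_i\omega_i(Q)^{-1/p_i}&\le k^{1/p}(1+D)^{1/p}D^\kappa\Big(\prod_iD_i^{\theta p/p_i'}\Big)^{-\frac{p_1'-1}{\theta p}}\\
&\lesssim(1+D)^{\kappa+1/p}K^{(p_1'-1)/p}k^{-\kappa}.
\end{align*}
The power of $1+D$ is absorbed by $\xi(Q)^\eps\lesssim e^{-c\eps D}$.

In \eqref{ca}, the cubes with $\hQ\not\subset T$ occupy $k$ generations. Since $\omega_i\le1/k$, they contribute at most $\sigma_i(T)$. The other cubes contribute at most
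$$
\frac1k\sum_{l=1}^k\sum_{I\subset T}d_i(I)\sum_{Q^{(l)}=I}\sigma_i(Q)\le\sum_{I\subset T}\sigma_i(E_I)\le\sigma_i(T).
$$

Finally, let $\phi_i(Q)=(\av{f_i}_Q^{\sigma_i})^{p_i}\sigma_i(Q)$. Then
$$
\av{\vec f\sigma}_Q^p\,\nu(\hQ)=2^{kmnp}K\Big(\xi(Q)\prod_i\omega_i(Q)^{-p/p_i}\Big)\prod_i\big(\omega_i(Q)\phi_i(Q)\big)^{p/p_i}.
$$
By \eqref{ca} and \eqref{carl}, $\sum_Q\omega_i(Q)\phi_i(Q)\lesssim1$. Write $\xi=\xi^{1/2}\xi^{1/2}$, and apply \eqref{cb}, \eqref{cc} and H\"older's inequality. This gives \eqref{lp}.
\end{proof}

For $p\le2$, the left side of \eqref{lp} is $\|\Aa_{\Nn,k}(\vec f\sigma)\|_{L^p(\nu)}^p$. For $p>2$ we need a further fact: $\nu$ must decay along a chain on which the $\sigma_i$ concentrate. We combine it with the method of parallel stopping cubes (see \cite{Hy2}).

\begin{lemma}\label{Lbig}
Let $p>2$ and $\gamma=m(p-\frac32)$. There is $k_0=k_0(n,\vec P)$ such that, if $k\ge k_0$ and $\Nn$ is a finite family on which $\xi\ge2^{-\gamma kn}$, then
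$$
\|\Aa_{\Nn,k}(\vec f\sigma)\|_{L^p(\nu)}\lesssim2^{kmn}\Theta_k.
$$
\end{lemma}

\begin{proof}
Since $\gamma<mp-1$, Lemma \ref{Lchain} applies. Let $s=p/2$ and $a_i=2/p_i$, so that $\sum_ia_i=1/s<1$. Fix $2<r<p$, and choose $\eps>0$ with $\eps<1/(mp)$ and $3\eps p\le1-2/r$. Let $g\ge0$ with $\|g\|_{L^{s'}(\nu)}=1$.

\smallskip
\emph{Step 1: reduction.} Take $T_0\in\D$ containing all the cubes $\hQ$. We may assume that $g$ and the $f_i$ have positive integrals over $T_0$. Let $\mathcal F_0$ be the principal cubes of $g$ with respect to $\nu$. That is, start from $T_0$ and repeatedly add the maximal subcubes on which the average more than doubles. In the same way, let $\mathcal F_i$ be the principal cubes of $f_i^r$ with respect to $\sigma_i$. For $R\subset T_0$, let $\pi_iR$ be the smallest cube of $\mathcal F_i$ containing $R$, and put
$$
X_0(R)=\big(\av g^\nu_{\pi_0R}\big)^{s'}\nu(R),\qquad X_i(R)=\big(\av{f_i^r}^{\sigma_i}_{\pi_iR}\big)^{p_i/r}\sigma_i(R).
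$$
Since $p_i>r$, \eqref{carl} gives
\begin{equation}\label{princ}
\sum_{F\in\mathcal F_i}X_i(F)\lesssim1\qquad(0\le i\le m).
\end{equation}

By H\"older's inequality,
$$
\int_Qf_i\sigma_i\lesssim\tau_i(Q)^{1/r'}\sigma_i(\hQ)^{1/p_i'}X_i(\hQ)^{1/p_i},\qquad\int_{\hQ}g\nu\le2\nu(\hQ)^{2/p}X_0(\hQ)^{1/s'}.
$$
By \eqref{xi} and the choice of $\eps$,
$$
A(\hQ)^{2/p}\prod_i\tau_i(Q)^{2/r'}\le K^{2/p}\xi(Q)^\eps\rho_Q,\qquad\text{where }\rho_Q=\xi(Q)^{2\eps}\prod_i\tau_i(Q).
$$
Define a measure $\mu$ and functions $Y_i$ on $\Nn$ by $\mu(\{Q\})=\rho_QX_0(\hQ)$ and $Y_i(Q)=X_i(\hQ)/X_0(\hQ)$. Using \eqref{cc}, we obtain
$$
\sum_{Q\in\Nn}\av{\vec f\sigma}_Q^2\int_{\hQ}g\nu\lesssim2^{2kmn}K^{2/p}e^{-ckK^{-\theta}}\int_\Nn\prod_iY_i^{a_i}\,d\mu.
$$
It therefore suffices to prove
\begin{equation}\label{goal}
\int_\Nn\prod_iY_i^{a_i}\,d\mu\lesssim K^{1-2/p}+B^2,\qquad B=K^{(p_1'-1)/p}k^{-\kappa}.
\end{equation}

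\smallskip
\emph{Step 2: a packing inequality.} Let $\Psi$ be as in Lemma \ref{Lsum}, with $\nu$ and $\sigma_i$ among its factors. We claim that
\begin{equation}\label{pack}
\sum_{Q\in\Nn,\ \hQ\subset T}\xi(Q)^\eps\tau_i(Q)\Psi(\hQ)\lesssim\Psi(T)\qquad(T\in\D).
\end{equation}
Let $\Nn^j$ consist of the $Q\in\Nn$ with $2^{-j-1}<\xi(Q)\le2^{-j}$, where $0\le j\le\gamma kn$. Let $l$ be the least integer with $lmnp\ge(j+1)p'+2$. Since $\gamma p'<mp$, we have $l\le k$ once $k\ge k_0$.

For $Q\in\Nn^j$ put $I=Q^{(k-l)}$. Then $\nu(I)\le K|I|^{mp}/\Sigma(Q)$. Also $\tau_i\ge\xi^{p_i'/p}\ge\xi^{p'-1}$, because $p_i'\le p'$. Hence
$$
\frac{\nu(I)}{\nu(\hQ)}\le\frac{2^{-lmnp}}{\xi(Q)}\le\frac{\xi(Q)^{p'-1}}4\le\frac{\tau_i(Q)}4\le\frac14\,\frac{\sigma_i(I)}{\sigma_i(\hQ)}.
$$
For the pair $(\nu,\sigma_i)$ this gives
$$
\Delta_l(R)\ge\frac14\sum_{Q\in\Nn^j,\ \hQ=R}\tau_i(Q).
$$
By Lemma \ref{Lsum}, the class $\Nn^j$ contributes $O(2^{-\eps j}(j+1)\Psi(T))$ to \eqref{pack}. The claim follows.

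Take $\Psi(R)=|R|(A(R)/K)^\eps$ in \eqref{pack}. Since $\xi(Q)\le A(\hQ)/K$, we get $\sum_{\hQ\subset T}\rho_Q|\hQ|\lesssim|T|$. Now use $\av\nu_R\le K\av{\nu^{1/2}}_R^2$, and apply \eqref{carl} to $\nu^{1/2}\chi_T$. This gives $\sum_{\hQ\subset T}\rho_Q\nu(\hQ)\lesssim K\nu(T)$. Grouping the cubes according to $\pi_0\hQ$ and using \eqref{princ}, we conclude that
\begin{equation}\label{mass}
\mu(\Nn)\lesssim K.
\end{equation}

\smallskip
\emph{Step 3: level sets.} For a nonempty set $J\subset\{1,\dots,m\}$ put
$$
a_J=\sum_{i\in J}a_i,\qquad b_i=\frac{a_i}{a_J},\qquad Y_J=\prod_{i\in J}Y_i^{b_i}.
$$
Suppose that on $\mathcal E\subset\Nn$ we have $y\le Y_J<2y$, and that $\pi_0\hQ$ and $\pi_i\hQ$, $i\in J$, do not depend on $Q\in\mathcal E$. On these cubes $\hQ$, the quantities $X_0$ and $X_i$, $i\in J$, are fixed multiples of $\nu$ and $\sigma_i$. Moreover, $X_0\approx y^{-1/2}X_0^{1/2}\prod_{i\in J}X_i^{b_i/2}$ there. Hence \eqref{pack}, with $\Psi(R)=\nu(R)^{1/2}\prod_{i\in J}\sigma_i(R)^{b_i/2}$, gives
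\begin{equation}\label{level}
\mu(\mathcal E)\lesssim\sum_TX_0(T),
\end{equation}
where $T$ runs over the maximal cubes of $\{\hQ:Q\in\mathcal E\}$.

Now partition $\Nn$ into the classes
$$
\Nn_J=\big\{Q\in\Nn:\ \{i\ge1:\pi_i\hQ\supset\pi_0\hQ\}=J\big\},\qquad J\subset\{1,\dots,m\}.
$$

Let $i\notin J$. On $\Nn_J$ the cube $F=\pi_i\hQ$ determines $\pi_0\hQ=\pi_0F$. Apply \eqref{level}, for the index set $\{i\}$, to the $Q\in\Nn_J$ with a given $F$ and $y\le Y_i<2y$. The right side is at most $y^{-1}\sum_TX_i(T)\le X_i(F)/y$. Summing over $F$ and over dyadic multiples of $y$, we find
$$
\mu(\Nn_J\cap\{Y_i\ge y\})\lesssim1/y\qquad(i\notin J,\ y>0).
$$
Put $a'=\sum_{i\notin J}a_i<1$. The inequalities of H\"older and Kolmogorov now yield
\begin{equation}\label{kolm}
\int_{\mathcal E}\prod_{i\notin J}Y_i^{a_i}\,d\mu\lesssim\mu(\mathcal E)^{1-a'}\qquad(\mathcal E\subset\Nn_J).
\end{equation}
For $J=\emptyset$, \eqref{kolm} and \eqref{mass} bound the contribution of $\Nn_\emptyset$ to \eqref{goal} by $CK^{1-2/p}$.

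\smallskip
\emph{Step 4: the classes with $J\ne\emptyset$.} Let $\mathcal E_y=\Nn_J\cap\{y\le Y_J<2y\}$. On $\Nn_J$ the cube $G=\pi_0\hQ$ determines $\pi_i\hQ=\pi_iG$ for all $i\in J$. By \eqref{level} and \eqref{princ},
$$
\mu(\mathcal E_y)\lesssim\sum_{G\in\mathcal F_0}X_0(G)\lesssim1.
$$

For a second bound, observe that $\tau_i(Q)X_i(\hQ)\le\sigma_i(Q)\inf_Q(M_{\sigma_i}f_i^r)^{p_i/r}$. By \eqref{ca}, \eqref{carl} and the maximal theorem, $\sum_Q\omega_i(Q)\tau_i(Q)X_i(\hQ)\lesssim1$. Since $\omega_i,\tau_i\le1$, H\"older's inequality and \eqref{cb} give
\begin{align*}
\int_\Nn Y_J\,d\mu&\le\sup_{Q\in\Nn}\Big(\xi(Q)^{\eps a_J}\prod_{i=1}^m\omega_i(Q)^{-1/p_i}\Big)^{2/a_J}\sum_{Q\in\Nn}\prod_{i\in J}\big(\omega_i(Q)\tau_i(Q)X_i(\hQ)\big)^{b_i}\\
&\lesssim B^{2/a_J}.
\end{align*}
Thus $\mu(\mathcal E_y)\lesssim\min(1,B^{2/a_J}/y)$. By \eqref{kolm},
$$
\int_{\Nn_J}\prod_iY_i^{a_i}\,d\mu\lesssim\sum_{y\in2^{\mathbb Z}}y^{a_J}\min\big(1,B^{2/a_J}/y\big)^{1-a'}\lesssim B^2,
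$$
because $0<a_J<1-a'$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsp}]
We may assume that $\Ss$ is finite. For bounded $k$, use Lemma \ref{Lfar} with $\xi_0=1$. For large $k$, put $\gamma=(mp-1)/3$ if $p\le2$, and $\gamma=m(p-\frac32)$ if $p>2$.

By Lemma \ref{Lfar}, the cubes with $\xi<2^{-\gamma kn}$ contribute $O(2^{kmn-\gamma kn/p}K^\beta)$ if $p\le2$, and $O(2^{3kmn/4}K^\beta)$ if $p>2$. Since $K\ge1$, both bounds are $O(2^{kmn}\Theta_k)$ when $c$ is small. The other cubes are covered by \eqref{lp} if $p\le2$, and by Lemma \ref{Lbig} if $p>2$.
\end{proof}

\subsection{The square functions}
We return to the original functions and normalize $\|f_i\|_{L^{p_i}(w_i)}=1$. The estimates below are uniform in the cube $Q_0$ of Proposition \ref{Pdom}, so we may let $Q_0$ increase to $\Rn$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $k$ be the least integer with $2^k\ge6\sqrt n\,\alpha$. By \eqref{disc}, it suffices to show that $\|G_k^\D(\vec f)\|_{L^p(\nu)}\lesssim2^{kmn}\Theta_k$.

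If $p\le2$, apply Proposition \ref{Pdom} with $u=\nu$. If $p>2$, apply it with $u=g\nu$, where $g\ge0$ and $\|g\|_{L^{(p/2)'}(\nu)}=1$. The function $x^{q/2}$ is subadditive, and
$$
\int(B^k_{Q,j})^{q/2}u\lesssim2^{(k-j)nq/2}u(Q^{(j)})
$$
by \eqref{dom2} and H\"older's inequality. Hence
$$
\int\Big(\sum_{P\subset Q_0}a_P(\vec f)^2\chi_{P^{(k)}}\Big)^{q/2}u\lesssim\sum_{j=0}^k2^{(k-j)nq/2}\sum_{Q\in\Ss}\av{\vec f}_{3Q}^q\,u(Q^{(j)}).
$$
The cubes $3Q$ form $3^n$ families, each $(2\cdot3^n)^{-1}$-sparse in its own lattice. By \eqref{three} and Theorem \ref{Tsp}, the inner sum is $O((2^{jmn}\Theta_j)^q)$.

We may assume that $c\le\frac14<\frac12\log2$. Since $\Theta_j\le e^{c(k-j)}(k-j+1)^\kappa\Theta_k$ and $m\ge1$, the sum over $j$ is $O((2^{kmn}\Theta_k)^q)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $g^*_{2m,\psi}(\vec f)^2\lesssim\sum_{k\ge0}2^{-2kmn}S_{2^k,\psi}(\vec f)^2$. If $p\ge2$, then Theorem \ref{T1} and Minkowski's inequality give
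$$
\|g^*_{2m,\psi}(\vec f)\|_{L^p(\nu)}^2\lesssim K^{1+\theta}+K^{2p_1'/p}\sum_{k\ge1}e^{-ckK^{-\theta}}k^{-2\kappa}.
$$
The last sum is $O(K^{\theta(1-2\kappa)})$, $O(\log(eK))$ or $O(1)$, according as $\kappa<\frac12$, $\kappa=\frac12$ or $\kappa>\frac12$. This suffices, because by \eqref{ident}
\begin{equation}\label{expo}
\frac{p_1'}p+\theta\Big(\frac12-\kappa\Big)=\Big(m+\frac12\Big)\theta.
\end{equation}

Let $p<2$. Use \eqref{disc} and Proposition \ref{Pdom} with $u=\nu$, noting that the sparse family does not depend on $k$. Put $B_{Q,j}=\sum_{k\ge j}2^{-2(k-j)mn}B^k_{Q,j}$, and rename $3Q$ as $Q$. By \eqref{three}, we are reduced to estimating $\int H^{p/2}\nu$, where
$$
H=\sum_{j\ge0}\sum_{Q\in\Ss}2^{-2jmn}\av{\vec f}_Q^2B_{Q,j}.
$$
Here $\Ss$ is a finite sparse family, $B_{Q,j}\ge0$ is supported in $Q^{(j)}$, and $\int B_{Q,j}\nu\lesssim\nu(Q^{(j)})$.

Let $\gamma=(mp-1)/3$. Consider first the pairs $(Q,j)$ with $j=0$ or $\xi_j(Q)<2^{-\gamma jn}$. By subadditivity, H\"older's inequality and Lemma \ref{Lfar}, they contribute at most $C\sum_j2^{-\gamma jn}K^{p_1'}\lesssim K^{p_1'}$.

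To each remaining pair assign the number $h\in\{1,2,4,\dots\}$ with $h\le j<2h$, and the cube $I=Q^{(j-h)}$. Then $I^{(h)}=Q^{(j)}$ and $\xi_h(I)\ge\xi_j(Q)\ge2^{-2\gamma hn}$. Let $H_{h,I}$ be the part of $H$ assigned to $(h,I)$. For fixed $j$ the corresponding cubes $Q\subset I$ are disjoint, so
$$
\sum_Q2^{-2jmn}\av{\vec f}_Q^2\le2^{-2hmn}\av{\vec f}_I^2.
$$
There are $h$ values of $j$, and $H_{h,I}$ is supported in $I^{(h)}$. H\"older's inequality therefore gives
$$
\int H_{h,I}^{p/2}\,\nu\lesssim h^{p/2}\,2^{-hmnp}\av{\vec f}_I^p\,\nu(I^{(h)}).
$$
Since $2\gamma<mp-1$, we may sum over $I$ by \eqref{lp}. Thus
$$
\int H^{p/2}\nu\lesssim K^{p_1'}\Big(1+\sum_{h=1,2,4,\dots}h^{p(1/2-\kappa)}e^{-chK^{-\theta}}\Big).
$$
The factor in parentheses is $O(K^{p\theta(1/2-\kappa)})$, $O(\log(eK))$ or $O(1)$ in the three cases. Now \eqref{expo} completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{S5}

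Choose a real $\varphi\in C_c^\infty(B(0,\frac1{100}))$ with $\int\varphi=0$ and $\varphi=1$ on $B(0,2b)$, where $0<b<\frac1{200}$. Let $\psi(x,\vec y)=\prod_i\varphi(x-y_i)$, so that $\psi_t(\vec f)=\prod_i\varphi_t*f_i$. This kernel satisfies \eqref{size} and the smoothness conditions of \cite{BH}. For $\lambda>2m$, Plancherel's theorem shows that $g^*_{\lambda,\psi}$ maps $L^2\times L^\infty\times\dots\times L^\infty$ to $L^2$. Also $S_{1,\psi}(\vec f)\lesssim S_{1,\varphi}(f_1)\prod_{i\ge2}Mf_i$, where $M$ is the Hardy--Littlewood maximal operator, and this gives \eqref{weak}.

For bounded $K$, Theorem \ref{T3} follows by taking $w_i=1$ and $C$ large. So let $K$ be large. It is enough to use weights with $[\vec w]_{A_{\vec P}}\lesssim K$, since we can rescale $K$ afterwards. We specify the $\sigma_i$; then $w_i=\sigma_i^{1-p_i}$ and $\nu=\prod_i\sigma_i^{-p/p_i'}$. We call a cube $Q$ \emph{remote} if $\operatorname{diam}Q\le\operatorname{dist}(Q,0)$. Any other cube lies in $B(0,2\operatorname{diam}Q)$.

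\subsection{Power weights}
Power weights are the classical test for sharpness \cite{Bu1,LMS}. Here we tune their exponents to the aperture. Let $K^{-\theta}\le d\le d_0$, where $d_0$ is a small constant. Put $\eps_i=d$ for $i\ge2$, and define $\eps_1$ by $\prod_i\eps_i^{-p/p_i'}=K$. Then
$$
\eps_1\le d,\qquad\prod_i\eps_i^{-1}=K^{p_1'/p}d^\kappa.
$$
Let $\sigma_i=|x|^{-n(1-\eps_i)}$. On remote cubes $A(Q)\lesssim1$. On the other cubes, integration over a ball centred at $0$ gives $A(Q)\lesssim K$.

Put $\eta_i=\eps_i/p_i'+\eps_1/p_i\le\eps_i$ and $\eta=\sum_i\eta_i\le md$. Let $f_i=|x|^{-n(1-\eta_i)}\chi_{B(0,1)}$. Then
$$
f_i^{p_i}w_i=|x|^{-n(1-\eps_1)}\chi_{B(0,1)},\qquad|x|^{(-mn+n\eta)p}\,\nu=|x|^{-n(1-\eps_1)}.
$$
Hence $\prod_i\|f_i\|_{L^{p_i}(w_i)}$ and $\big\||x|^{-mn+n\eta}\chi_{B(0,1/4)}\big\|_{L^p(\nu)}$ are both comparable to $\eps_1^{-1/p}$.

For $0<t<1$ and $|y|<bt$, split the convolution at $B(0,bt)$. This gives $\varphi_t*f_i(y)\ge t^{-n(1-\eta_i)}(c/\eta_i-C)$. If $d_0$ is small enough, it follows that
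$$
\psi_t(\vec f)(y)\gtrsim K^{p_1'/p}d^\kappa\,t^{-mn+n\eta}.
$$
Let $|x|<\frac14$. Integrate over $|y|<bt$, with $2|x|<\alpha t<4|x|$ for $S_{\alpha,\psi}$ and $0<t<|x|$ for $g^*_{2m,\psi}$. We obtain
\begin{align*}
S_{\alpha,\psi}(\vec f)(x)&\gtrsim K^{p_1'/p}d^\kappa\alpha^{mn-mnd}|x|^{-mn+n\eta},\\
g^*_{2m,\psi}(\vec f)(x)&\gtrsim K^{p_1'/p}d^{\kappa-1/2}|x|^{-mn+n\eta}.
\end{align*}
In the first line choose $d=\max(K^{-\theta},d_0/\log(e\alpha))$. In the second choose $d=d_0$ and $d=K^{-\theta}$, and use \eqref{expo}. The two operator norms are then at least constant multiples of
\begin{equation}\label{low1}
\alpha^{mn-mnK^{-\theta}}\frac{K^{p_1'/p}}{\log^\kappa(e\alpha)}\qquad\text{and}\qquad K^{p_1'/p}+K^{(m+1/2)\theta},
\end{equation}
respectively.

\subsection{A lacunary sequence of singularities}
Let $\eps=1/K$ and $d=K^{-\theta}$. For $j\ge1$ put $x_j=4^{-j}e_1$, $r_j=4^{-j-1}$ and $B_j=B(x_j,r_j)$. These balls are disjoint. Define
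$$
v(x)=1+\sum_{j\ge1}d\Big(\frac{|x-x_j|}{r_j}\Big)^{-n(1-d)}\chi_{B_j}(x),\qquad\sigma_1=\dots=\sigma_m=\sigma=|x|^{n\theta(1-\eps)}v.
$$
Then $\nu=|x|^{-n(1-\eps)}v^{-1/\theta}$ and $A(Q)=\av\nu_Q\av\sigma_Q^{1/\theta}$.

We check that $A(Q)\lesssim K$. Since $\int_{B_j}v\lesssim|B_j|$, the averages of $v$ over balls centred at $0$ are bounded. As $v\ge1$, this gives $A(Q)\lesssim1/\eps=K$ when $Q$ is not remote. On a remote cube, $|x|$ is comparable to a constant, and at most one $B_j$ meets $Q$. There $v$ is comparable to $1$ or to $1+d(|x-x_j|/r_j)^{-n(1-d)}$. The latter function has $A_1$ constant $O(1/d)$. So $A(Q)\lesssim d^{-1/\theta}=K$ in this case too.

Let $N=\lceil K\rceil$ and $\Lambda\ge1$, and put
$$
U_j=B(x_j,br_j/\Lambda),\qquad f_i=\sum_{j=1}^N\sigma(U_j)^{-1/p_i}\sigma\chi_{U_j}.
$$
Then $\prod_i\|f_i\|_{L^{p_i}(w_i)}=N^{1/p}$. Since $v=1$ on a half-space bounded by a hyperplane through $0$,
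$$
\nu(B(0,r_N))\gtrsim r_N^{n\eps}/\eps\gtrsim N.
$$
Moreover, $\sigma(U_j)\gtrsim r_j^{n(1+\theta)}\Lambda^{-nd}$, and therefore
$$
\prod_i\int_{U_j}f_i=\sigma(U_j)^{1/(\theta p)}\gtrsim r_j^{mn}\Lambda^{-mnd}\qquad(j\le N).
$$

Suppose that $j\le N$, $r_j/\Lambda\le t\le20r_j$ and $|y-x_j|<bt$. Then $\varphi((y-\cdot)/t)$ equals $1$ on $U_j$ and is supported in $B_j$. Hence
$$
\psi_t(\vec f)(y)\gtrsim(r_j/t)^{mn}\Lambda^{-mnd}.
$$
These regions of points $(y,t)$ are disjoint for different $j$. If $x\in B(0,r_N)$, then $|x-y|<5r_j+bt$ in the $j$th region.

Taking $\Lambda=\alpha$ and $10r_j<\alpha t<20r_j$, we get
$$
S_{\alpha,\psi}(\vec f)(x)^2\gtrsim N\alpha^{2mn-2mnd}.
$$
Taking instead $\Lambda=e^{1/d}$ and $r_j/\Lambda<t<r_j$, we get
$$
g^*_{2m,\psi}(\vec f)(x)^2\gtrsim N\log\Lambda=N/d.
$$
Both bounds hold for all $x\in B(0,r_N)$. So the two operator norms are at least constant multiples of
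$$
\alpha^{mn-mnK^{-\theta}}K^{1/2}\qquad\text{and}\qquad K^{(1+\theta)/2},
$$
respectively. Together with \eqref{low1}, this proves Theorem \ref{T3}.\qed

\end{document}
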